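\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{setspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\let\geq\geqslant
\let\leq\leqslant

\begin{document}
\begin{spacing}{1.15}

\title{The number of cycle lengths in graphs of given\\ minimum degree and circumference}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to an absolute constant factor, how few cycle lengths a $2$-connected graph of given minimum degree and circumference can have. For all $c\geq k\geq 3$, we show that
\begin{itemize}
\item[(1)] every $2$-connected graph with minimum degree at least $k$ and circumference at least $c$ has $\Omega(\sqrt{kc})$ distinct cycle lengths;
\item[(2)] some $2$-connected $k$-regular graph with circumference at least $c$ has only $O(\sqrt{kc})$ distinct cycle lengths.
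\end{itemize}
For $k=3$, the graphs in (2) are planar. As a corollary, the number of cycle lengths in a $(k+1)$-critical graph tends to infinity with its order.
\end{abstract}

\section{Introduction}

A basic way to measure the richness of the cycles in a graph is to count their lengths. For a graph $G$, let $s(G)$ be the number of distinct cycle lengths in $G$. The {\em circumference} of $G$ is the largest of these lengths. An end-vertex of a longest path shows that $s(G)\geq k-1$ if $G$ has minimum degree at least $k$. After work of Bondy and Vince \cite{BV98} and Fan \cite{F02}, Gao, Huo, Liu and Ma \cite{GHLM22} proved that $k-1$ such lengths can be found in an arithmetic progression with difference one or two. Much larger bounds hold when the girth is large; see Erd\H{o}s, Faudree, Rousseau and Schelp \cite{EFRS99}, and Sudakov and Verstra\"ete \cite{SV08}.

It is natural to ask how many further lengths are forced by one long cycle. This question has mostly been studied when the long cycle is spanning. Jacobson and Lehel raised it in 1999 for regular Hamiltonian graphs (see \cite{M+12}), and Verstra\"ete \cite{V16} conjectured that $s(G)=\Omega(n)$ for every $n$-vertex Hamiltonian graph $G$ with minimum degree at least $3$. We recall two results in this direction.

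\begin{theorem}[Milans, Pfender, Rautenbach, Regen and West \cite{M+12}]\label{thm: Milans}
If $G$ consists of a Hamilton cycle and $p\geq 1$ chords, then $s(G)>\sqrt{p}-\frac12\ln p-1$.
\end{theorem}

\begin{theorem}[Buci\'c, Gishboliner and Sudakov \cite{BGS22}]\label{thm: BGS}
If $G$ is an $n$-vertex Hamiltonian graph with minimum degree at least $3$, then $s(G)\geq n^{1-o(1)}$.
\end{theorem}

Much less is known when the long cycle is not spanning. Its chords are then replaced by paths, which can have many different lengths and can intersect each other. For integers $c\geq k\geq 3$, set
\[
f(k,c)=\min\{s(G):\ G\text{ is $2$-connected},\ \delta(G)\geq k,\ G\text{ has circumference at least }c\}.
\]
The connectivity condition is needed here: attaching a copy of $K_{k+1}$ at each vertex of a long cycle gives a graph with only $k$ cycle lengths. In a recent preprint \cite[Section 4]{Ham26}, $2$-connected cubic graphs with few cycle lengths relative to their circumference are built from trees with few leaf-to-leaf distances. Di Braccio, Katsamaktsis, Ma, Malekshahian and Zhao \cite{D+25} constructed arbitrarily large trees, with all degrees $1$ or $3$, that have $O(N^{0.91})$ leaf-to-leaf distances up to $N$. They also showed that every such tree of diameter at least $N$ has $\Omega(N^{2/3})$ of them. As far as we know, the order of magnitude of $f(k,c)$ was open even for $k=3$.

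In this paper, we determine this order for all $k$ and $c$. Our main result is the following lower bound.

\begin{theorem}\label{thm: lower}
Let $G$ be a $2$-connected graph with minimum degree at least $k\geq 3$ and circumference $c$. Then $s(G)\geq 10^{-6}\sqrt{kc}$.
\end{theorem}

We have not tried to optimize the constant. Apart from its value, the bound is best possible, even among regular graphs.

\begin{theorem}\label{thm: upper}
For all integers $c\geq k\geq 3$, there is a $2$-connected $k$-regular graph $G$ with circumference at least $c$ and $s(G)\leq 9\sqrt{kc}$. If $k=3$, then $G$ can be chosen planar.
\end{theorem}

\begin{corollary}\label{cor: order}
For all integers $c\geq k\geq 3$, we have $f(k,c)=\Theta(\sqrt{kc})$, with absolute implied constants.
\end{corollary}

An $n$-vertex Hamiltonian graph with minimum degree at least $k$ has at least $(k-2)n/2$ chords, so Theorem \ref{thm: Milans} gives $\Omega(\sqrt{kn})$ cycle lengths. Theorem \ref{thm: lower} extends this bound to all $2$-connected graphs, with the circumference in place of the order. Theorem \ref{thm: upper} shows that Theorem \ref{thm: BGS} has no such extension.

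We also obtain a consequence for color-critical graphs. A graph is {\em $(k+1)$-critical} if it is not $k$-colorable but all its proper subgraphs are. Gao, Huo and Ma \cite{GHM21} asked whether, for fixed $k\geq 3$, large $(k+1)$-critical graphs have arbitrarily many consecutive cycle lengths. Chen and Ning \cite{CN26} showed that this fails for $k=3$. The answer becomes positive for every $k$ if the lengths are only required to be distinct. Indeed, an $n$-vertex $(k+1)$-critical graph is $2$-connected with minimum degree at least $k$, and Shapira and Thomas \cite{ST11} proved that its circumference is at least $\log n/(100\log(k+1))$.

\begin{corollary}
If $G$ is an $n$-vertex $(k+1)$-critical graph with $k\geq 3$, then
\[
s(G)\geq 10^{-7}\sqrt{\frac{k\log n}{\log(k+1)}}.
\]
\end{corollary}

The graphs in Theorem \ref{thm: upper} have many vertex cuts of size two, and we do not know the right bound for $3$-connected graphs.

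Our proof of Theorem \ref{thm: lower} uses several known ideas. Placing many short modifications along one cycle, so that their effects add up, is the necklace method of Lyngsie and Merker \cite{LM21}. From them we also take the observation that a linear relation among the lengths of a few paths can prevent these lengths from being equal. The analysis of parallel and crossing chords between two segments of a cycle appears in \cite{BGS22}, and the comparison of the values $a_i+i$ and $a_i-i$ appears in \cite{D+25}. The main new steps are a partition of the graph that supplies $\Omega(kc)$ substitutes for chords, and a bound on the number of these substitutes that allows them to have different lengths and common ends.

Section \ref{section: pre} contains the notation and two auxiliary lemmas. In Section \ref{section: ears} we find many ears of a longest cycle, and in Section \ref{section: two segments} we bound the number of ears between two segments. Theorem \ref{thm: lower} is proved in Section \ref{section: lower}, and Theorem \ref{thm: upper} in Section \ref{section: upper}.

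\section{Notations and preliminaries}\label{section: pre}

Graphs are finite and simple. We write $\delta(G)$ for the minimum degree of $G$, and $G[X]$ for the subgraph induced by $X$. The length $|P|$ of a path or cycle $P$ is its number of edges. An {\em $(x,y)$-path} is a path with ends $x$ and $y$. If $x,y$ lie on a path $P$, then $P[x,y]$ is the subpath between them. We will often use that, for nonempty finite sets of integers $A_1,\ldots,A_m$,
\begin{equation}\label{eq: sumset}
|A_1+\cdots+A_m|\geq 1+\sum_{i=1}^m(|A_i|-1).
\end{equation}

\begin{lemma}\label{lemma: fan}
Let $D$ consist of a path $R$ and a vertex $v\notin V(R)$ joined to $d\geq 3$ vertices of $R$, including both ends of $R$. For any two distinct vertices $a,b$ of $D$, the $(a,b)$-paths in $D$ have at least $\max\{2,d/3\}$ distinct lengths.
\end{lemma}

\begin{proof}
Let $u_1,\ldots,u_d$ be the neighbors of $v$ in their order along $R$. Suppose first that $v\in\{a,b\}$, say $b=v$. One of the two subpaths of $R$ from $a$ to an end of $R$ contains at least $\lceil d/2\rceil\geq 2$ of the vertices $u_i$. The corresponding paths $R[a,u_i]\cup u_iv$ have distinct lengths.

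Now let $a$ precede $b$ on $R$. Divide the vertices $u_i$ into three groups: those in $R[u_1,a]$, those strictly between $a$ and $b$, and those in $R[b,u_d]$. If $u_i$ is in an earlier group than $u_j$, then $L_{ij}=R[a,u_i]\cup u_ivu_j\cup R[u_j,b]$ is an $(a,b)$-path. The lengths $|L_{id}|$ are distinct as $u_i$ ranges over the first group, and also as $u_i$ ranges over the second. The lengths $|L_{1j}|$ are distinct as $u_j$ ranges over the third. This proves the lemma, unless $d=3$ and each group has one vertex. In that case
\[
|L_{12}|+|L_{23}|=|L_{13}|+|R[a,b]|+2,
\]
so these four paths do not all have the same length.
\end{proof}

Next we need a weighted form of the Erd\H{o}s--Szekeres theorem \cite{ES35}. Let $X$ be a finite set in which each element $p$ has a {\em location} $(\xi(p),\eta(p))\in\mathbb{Z}^2$. Different elements may have the same location. We write
\begin{align*}
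p\nearrow q\quad&\text{if } \xi(p)<\xi(q)\text{ and }\eta(p)<\eta(q),\\
p\searrow q\quad&\text{if } \xi(p)<\xi(q)\text{ and }\eta(p)>\eta(q).
\end{align*}
The same symbols are used between sets, to mean that the relation holds for every choice of members. A {\em bundle} is a nonempty subset of $X$ on which $\xi$ or $\eta$ is constant. A sequence of bundles $F_1,\ldots,F_m$ is an {\em increasing chain} if $F_1\nearrow\cdots\nearrow F_m$, and a {\em decreasing chain} if $F_1\searrow\cdots\searrow F_m$. Its {\em weight} is $\sum_i\sqrt{|F_i|}$.

The proof of the following lemma adapts Seidenberg's labeling argument \cite{S59}. A related weighted theorem, for points with distinct coordinates, is due to Wagner \cite{W17}.

\begin{lemma}\label{lemma: chains}
If every increasing chain in $X$ has weight at most $u$ and every decreasing chain in $X$ has weight at most $v$, where $u,v\geq 0$, then $|X|\leq 384uv$.
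\end{lemma}

\begin{proof}
We may assume that $X\neq\emptyset$, so $u,v\geq 1$. For $p\in X$, let $U^-(p)$ be the largest weight of an increasing chain all of whose bundles $F$ satisfy $F\nearrow p$. Let $U^+(p)$ be the largest weight of an increasing chain all of whose bundles satisfy $p\nearrow F$. The empty chain is allowed in both definitions. Set $U(p)=U^-(p)-U^+(p)$, and define $V(p)$ in the same way from decreasing chains and $\searrow$. The {\em label} of $p$ is the point $(U(p),V(p))\in(-u,u)\times(-v,v)$. All squares below are half-open and axis-parallel. For a square $S$, let $X_S$ be the set of elements with labels in $S$.

\setcounter{claim}{0}
\begin{claim}\label{claim: diagonal}
Let $S$ have side $\rho$, let $F\subseteq X_S$ be a bundle, and let $q\in X_S$. If one of $F\nearrow q$, $q\nearrow F$, $F\searrow q$, $q\searrow F$ holds, then $|F|<\rho^2$.
\end{claim}

\begin{proof}
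By symmetry, assume that $F\nearrow q$. Some $p\in F$ minimizes both coordinates on $F$. We can append $F$ to any chain counted by $U^-(p)$, so $U^-(q)\geq U^-(p)+\sqrt{|F|}$. Also $U^+(q)\leq U^+(p)$, since $p\nearrow q$. Hence $\sqrt{|F|}\leq U(q)-U(p)<\rho$.
\end{proof}

Call $S$ {\em simple} if the locations of the elements of $X_S$ are covered by one horizontal and one vertical line. In this case $X_S$ is a union of at most two bundles. By Claim \ref{claim: diagonal} with $|F|=1$, any two elements with labels in a square of side $1$ share a coordinate. So every square of side $1$ is simple.

\begin{claim}\label{claim: nonsimple}
If $S$ has side $\rho$ and is not simple, then every bundle $F\subseteq X_S$ has $|F|\leq 3\rho^2$.
\end{claim}

\begin{proof}
Say $\eta=\eta_0$ on $F$. As $S$ is not simple, there is $q\in X_S$ with $\eta(q)\neq\eta_0$, and there is $q'\in X_S$ with $\eta(q')\neq\eta_0$ and $\xi(q')\neq\xi(q)$. Split $F$ into three parts, according as $\xi$ is smaller than, larger than or equal to $\xi(q)$. Apply Claim \ref{claim: diagonal} with $q$ to the first two parts, and with $q'$ to the third.
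\end{proof}

Let $\rho_0$ be the power of two with $\min\{u,v\}\leq\rho_0<2\min\{u,v\}$. Cover $(-u,u)\times(-v,v)$ by disjoint squares of side $\rho_0$ with total area at most $(2u+\rho_0)(2v+\rho_0)\leq 16uv$. As long as some square is not simple, divide it into four equal squares. This process terminates. Consider a final square $S$, of side $\rho$. If $\rho=\rho_0$, then $|X_S|\leq 2\rho^2$, because a single bundle is both an increasing and a decreasing chain. Otherwise $S$ lies in a square of side $2\rho$ that is not simple, and Claim \ref{claim: nonsimple} gives $|X_S|\leq 2\cdot 3(2\rho)^2=24\rho^2$. Summing over the final squares, we get $|X|\leq 24\cdot 16uv$.
\end{proof}

\section{Ears of a longest cycle}\label{section: ears}

In Sections \ref{section: ears}--\ref{section: lower}, $G$ is a $2$-connected graph with $\delta(G)\geq k\geq 3$, and $C$ is a longest cycle of $G$. We name the vertices of $C$ by the integers $1,\ldots,c$ in cyclic order, and denote by $e_0$ the edge of $C$ joining $c$ and $1$.

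Choose pairwise disjoint paths $R_1,\ldots,R_c$, where $R_x$ starts at $x$, with total length as large as possible. A path may consist of a single vertex, in which case it is {\em trivial}. Let $t_x$ be the last vertex of $R_x$. By maximality,
\begin{equation}\label{eq: tips}
\text{every neighbor of $t_x$ lies on one of the paths $R_1,\ldots,R_c$.}
\end{equation}
Since $G$ is connected, there is a partition of $V(G)$ into sets $T_1,\ldots,T_c$ such that $V(R_x)\subseteq T_x$ and $G[T_x]$ is connected for every $x$. Note that $T_x\cap V(C)=\{x\}$.

For $1\leq x<y\leq c$, an {\em ear} with ends $x,y$ is an $(x,y)$-path in $G[T_x\cup T_y]$ that is not an edge of $C$. If its length is $r$, then its {\em type} is the triple $(x,y,r)$, and the {\em span} of this type is $y-x$. A {\em type} always means the type of some ear. An ear meets $C$ only in its ends, and
\begin{equation}\label{eq: disjoint}
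\text{two ears with no common end are disjoint.}
\end{equation}

A {\em segment} is a subpath of $C-e_0$, and $[x,y]$ denotes the segment with ends $x\leq y$. For a segment $J$, let $H_J$ be the subgraph of $G-e_0$ induced by $\bigcup_{x\in V(J)}T_x$. Define $\varphi(J)$ to be one less than the number of distinct lengths of paths in $H_J$ between the two ends of $J$. Finally, a {\em tripod} on three distinct vertices $x,y,z$ of $C$ is a tree in $G[T_x\cup T_y\cup T_z]$ whose leaves are exactly $x,y,z$.

\begin{lemma}\label{lemma: basic}
The following statements hold.
\begin{itemize}
\item[(1)] If $J\subseteq J'$ are segments, then $\varphi(J)\leq\varphi(J')$.
\item[(2)] If $J_1,\ldots,J_m$ are disjoint segments, then $\varphi(J_1)+\cdots+\varphi(J_m)<s(G)$.
\item[(3)] If a cycle $D$ of $H_J$ contains two vertices of $J$, then $|D|\leq 2|J|$.
\item[(4)] If there is a tripod on $x<y<z$, then $\varphi([x,z])\geq 1$.
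\end{itemize}
\end{lemma}

\begin{proof}
For (1), extend each path along $J'$. For (2), note that the graphs $H_{J_i}$ are disjoint. So we can replace each $J_i$ in $C$, independently, by any path of $H_{J_i}$ with the same ends, and then apply \eqref{eq: sumset}.

For (3), let $x$ and $y$ be the first and the last vertex of $J$ on $D$. Replacing $[x,y]$ in $C$ by either $(x,y)$-path of $D$ gives a cycle. As $C$ is a longest cycle, both paths have length at most $y-x\leq|J|$.

For (4), let $L_{xy},L_{yz},L_{xz}$ be the paths between the leaves of the tripod. Since $y$ is a leaf, $|L_{xy}|+|L_{yz}|>|L_{xz}|$. So the total length of the two $(x,z)$-paths $L_{xy}\cup[y,z]$ and $[x,y]\cup L_{yz}$ exceeds the total length of $L_{xz}$ and $[x,z]$. These four paths cannot all have the same length.
\end{proof}

The {\em window} of a type $(x,y,r)$ is the segment formed by all $z\in\{1,\ldots,c\}$ with $x-(y-x)\leq z\leq y+(y-x)$. A type is {\em flexible} if its window $W$ satisfies $\varphi(W)\geq 1$. By Lemma \ref{lemma: basic} (1), the type of a chord of $C$ is flexible, and so are any two distinct types with the same pair of ends.

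\begin{lemma}\label{lemma: many types}
There are at least $kc/18$ flexible types.
\end{lemma}

\begin{proof}
\setcounter{claim}{0}
We start with a criterion for flexibility.

\begin{claim}\label{claim: all but one}
Let $\mathcal{F}$ be a set of types with a common end $x$. Suppose that whenever two of them have distinct other ends $y$ and $z$, there is a tripod on $x,y,z$. Then at most one member of $\mathcal{F}$ is not flexible.
\end{claim}

\begin{proof}
Let $p_0\in\mathcal{F}$ have the smallest span, and let $p\in\mathcal{F}\setminus\{p_0\}$. If $p$ and $p_0$ have the same ends, then $p$ is flexible. Otherwise there is a tripod on their three ends. These ends lie in the window of $p$, so $p$ is flexible by Lemma \ref{lemma: basic} (1) and (4).
\end{proof}

\begin{claim}\label{claim: nontrivial}
If $R_x$ is nontrivial, then $x$ is an end of at least $k/3$ flexible types.
\end{claim}

\begin{proof}
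Suppose that $t_x$ has $d$ neighbors on $R_x$ and $d'$ neighbors on the other paths. By \eqref{eq: tips}, $d+d'\geq k$.

Assume first that $d'\geq 1$. Each neighbor $w$ of $t_x$ on a path $R_y$ with $y\neq x$ gives an ear $R_x\cup t_xw\cup R_y[w,y]$, and these $d'$ ears have distinct types. Since $t_x\neq x$, the union of two of them with different other ends is a tripod. By Claim \ref{claim: all but one}, at least $d'-1$ of their types are flexible. If $d=1$, then $d'-1\geq k-2\geq k/3$. If $d\geq 2$, then we fix one such $w$ and let $w'$ range over the neighbors of $t_x$ on $R_x$. The $d$ ears $R_x[x,w']\cup w't_xw\cup R_y[w,y]$ have the same ends and distinct lengths, so their types are flexible. We are done, as $\max\{d,d'-1\}\geq(k-1)/2\geq k/3$.

Now assume that $d'=0$, so $d\geq k$. Let $D$ consist of the $d$ edges at $t_x$ and the shortest subpath of $R_x$ containing all neighbors of $t_x$. Obtain $G'$ from $G$ by identifying all vertices outside $T_x$ into one vertex $z$. Since $G$ is $2$-connected and $G[T_x]$ is connected, $G'$ is $2$-connected. By Menger's theorem, $G'$ has two disjoint paths from $D$ to $\{x,z\}$, each meeting $D$ only in its first vertex. The last edge of the path to $z$ comes from an edge of $G$ entering some $T_y$ with $y\neq x$, and we continue this path to $y$ inside $G[T_y]$. Joining the two paths through $D$ and using Lemma \ref{lemma: fan}, we get ears with ends $x,y$ of at least $\max\{2,k/3\}$ distinct lengths. All their types are flexible.
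\end{proof}

Let $N$ be the number of nontrivial paths $R_x$. If $N\geq c/3$, then Claim \ref{claim: nontrivial} gives at least $\frac12\cdot\frac{k}{3}\cdot\frac{c}{3}$ flexible types, as required. So assume that $N<c/3$.

Consider the ordered pairs $(x,w)$ such that $R_x$ is trivial and $xw\in E(G)\setminus E(C)$. There are at least $(k-2)(c-N)$ of them. By \eqref{eq: tips}, $w$ lies on a path $R_y$ with $y\neq x$, and we assign to $(x,w)$ the type of the ear $xw\cup R_y[w,y]$. This type and the end $x$ determine $w$, so each type is assigned to at most two pairs. If $w=y$, then the ear is a chord and its type is flexible. For a fixed nontrivial $R_y$, the pairs with $w\in V(R_y)\setminus\{y\}$ receive distinct types with the common end $y$. The union of two of these ears with different other ends is a tripod, so by Claim \ref{claim: all but one} at most one of the types is not flexible. Thus the number of flexible types is at least
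\[
\frac{(k-2)(c-N)-N}{2}\geq\frac{(k-2)c}{6}\geq\frac{kc}{18}.\qedhere
\]
\end{proof}

\section{Ears between two segments}\label{section: two segments}

From now on, we fix one ear of each type. Let $P$ and $Q$ be disjoint segments, each with a chosen direction. A {\em $(P,Q)$-type} is a type with one end in $P$ and the other in $Q$. For such a type $p$, let $r(p)$ be the length of its ear. Let $\xi(p)$ be the distance along $P$ from the first vertex of $P$ to the end of $p$ in $P$, and define $\eta(p)$ in the same way for $Q$. With these locations, bundles and chains of $(P,Q)$-types are defined as in Section \ref{section: pre}. Set
\[
\alpha(p)=r(p)+\xi(p)-\eta(p),\qquad \beta(p)=r(p)-\xi(p)+\eta(p).
\]
A member $p$ of a given bundle $F$ is determined by $r(p)$ and $\xi(p)-\eta(p)$, and hence by $\alpha(p)$ and $\beta(p)$. Therefore
\begin{equation}\label{eq: alpha beta}
\max\{|\alpha(F)|,|\beta(F)|\}\geq\sqrt{|F|},\qquad\text{and}\qquad \alpha(p)+\beta(p)=2r(p)>0.
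\end{equation}

Let $p_1\nearrow p_2\nearrow\cdots\nearrow p_h$, where $h$ is odd. The {\em zigzag} of this sequence starts at the first vertex of $P$, follows $P$ to the ear of $p_1$, crosses to $Q$ on this ear, follows $Q$ to the ear of $p_2$, crosses back to $P$, and so on. After the ear of $p_h$, it follows $Q$ to the last vertex of $Q$. By \eqref{eq: disjoint}, the zigzag is a path. Its length is
\begin{equation}\label{eq: zigzag}
|Q|+\alpha(p_1)+\beta(p_2)+\alpha(p_3)+\cdots+\beta(p_{h-1})+\alpha(p_h).
\end{equation}

\begin{lemma}\label{lemma: zigzag}
Let $F_1,\ldots,F_m$, $m\geq 1$, be an increasing chain of $(P,Q)$-types. The zigzags formed from members of $F_1\cup\cdots\cup F_m$ have at least $1+\frac{1}{12}\sum_{i=2}^{m-1}\sqrt{|F_i|}$ distinct lengths.
\end{lemma}

\begin{proof}
We may assume that $m\geq 3$. Give the index $i$ the weight $\sqrt{|F_i|}$, and let $w$ be the total weight of $\{2,\ldots,m-1\}$. Some residue class modulo $3$ in this set has weight at least $w/3$. If it has an even number of indices, then we delete one of least weight. We obtain a set $I$ of odd size and weight at least $w/6$ such that the triples $\{i-1,i,i+1\}$, $i\in I$, are disjoint.

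For each $i\in I$, select either one type from $F_{i-1}\cup F_i\cup F_{i+1}$, or one type from each of these three bundles. Together, the selected types define a zigzag. Each triple supplies an odd number of types, so whether its contribution to \eqref{eq: zigzag} starts with $\alpha$ or with $\beta$ does not depend on the selection. Let $A_i$ be the set of possible contributions of the triple at $i$. If they start with $\alpha$, then
\[
A_i=\alpha(F_{i-1}\cup F_i\cup F_{i+1})\cup\bigl(\alpha(F_{i-1})+\beta(F_i)+\alpha(F_{i+1})\bigr).
\]
By \eqref{eq: alpha beta}, $|A_i|\geq\sqrt{|F_i|}$. If $A_i=\{a\}$, then $\alpha(p)=a$ and $\beta(p)=-a$ for $p\in F_i$, contrary to \eqref{eq: alpha beta}. So $|A_i|\geq\max\{2,\sqrt{|F_i|}\}\geq 1+\frac12\sqrt{|F_i|}$. The same holds, with $\alpha$ and $\beta$ exchanged, if the contributions start with $\beta$. The lemma now follows from \eqref{eq: sumset}.
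\end{proof}

\begin{lemma}\label{lemma: two segments}
Let $P=[x_1,x_2]$ and $Q=[y_2,y_1]$, where $x_1\leq x_2<y_2\leq y_1$, and let $J=[x_1,y_1]$. Let $\sigma$ be the number of distinct lengths of cycles in $H_J$ that contain the segment $[x_2,y_2]$. Then there are at most $10^6(\varphi(J)+1)\sigma$ distinct $(P,Q)$-types.
\end{lemma}

\begin{proof}
\setcounter{claim}{0}
Direct $P$ from $x_1$ to $x_2$, and $Q$ from $y_1$ to $y_2$. Let $X$ be the set of $(P,Q)$-types $p$ for which there are $(P,Q)$-types $p^-,p^+$ with $p^-\searrow p\searrow p^+$.

\begin{claim}\label{claim: outside X}
At most $2(\varphi(J)+1)\sigma$ of the $(P,Q)$-types are not in $X$.
\end{claim}

\begin{proof}
Let $Y$ be the set of $(P,Q)$-types for which no $p^-$ exists. No two members of $Y$ are related by $\searrow$, so the sum $\xi+\eta$ determines the location of a member of $Y$. The ear of $p\in Y$ gives an $(x_1,y_1)$-path in $H_J$ of length $r(p)+\xi(p)+\eta(p)$. It also gives a cycle in $H_J$ containing $[x_2,y_2]$, of length $r(p)+|J|-\xi(p)-\eta(p)$. These two lengths determine $r(p)$ and $\xi(p)+\eta(p)$, and hence $p$. So $|Y|\leq(\varphi(J)+1)\sigma$. The same argument applies to the types for which no $p^+$ exists.
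\end{proof}

Let $F\subseteq X$ be a bundle. Applying the definition of $X$ to members of $F$ with the smallest and the largest value of $\xi-\eta$, we see that
\begin{equation}\label{eq: padding}
p^-\searrow F\searrow p^+\quad\text{for some $(P,Q)$-types $p^-$ and $p^+$.}
\end{equation}

\begin{claim}\label{claim: decreasing}
Every decreasing chain in $X$ has weight at most $12\sigma$.
\end{claim}

\begin{proof}
Let $w$ be the weight of the chain. By \eqref{eq: padding}, we can extend it by a one-element bundle at each end. If we reverse the direction of $P$, then the extended chain, read backwards, is increasing. By Lemma \ref{lemma: zigzag}, there are zigzags from $x_2$ to $y_2$ of at least $1+w/12$ distinct lengths. Each of them forms a cycle of $H_J$ with $[x_2,y_2]$.
\end{proof}

To bound the increasing chains, we use pairs of paths. Let $P'\subseteq P$ and $Q'\subseteq Q$ be subpaths. We call $B=(P',Q')$ a {\em box}, and identify it with the corresponding rectangle of locations. A {\em linkage} of $B$ is a pair of disjoint paths from the two first vertices of $P',Q'$ to their two last vertices, matched in either way, that use only edges of $P'\cup Q'$ and ears between $P'$ and $Q'$. Its length is the total length of the two paths. Let $\psi(B)$ be one less than the number of distinct lengths of linkages of $B$. If $B_1\nearrow\cdots\nearrow B_h$, then by \eqref{eq: disjoint} any linkages of these boxes are disjoint. Together with the edges of $J$ outside the boxes, they form an $(x_1,y_1)$-path in $H_J$. So \eqref{eq: sumset} gives
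\begin{equation}\label{eq: boxes}
\psi(B_1)+\cdots+\psi(B_h)\leq\varphi(J).
\end{equation}

Let $F_1,\ldots,F_m$ be an increasing chain in $X$. For a set $K$ of indices, set $w(K)=\sum_{j\in K}\sqrt{|F_j|}$.

\begin{claim}\label{claim: one box}
For every $i\in\{1,\ldots,m\}$, there are a set $K_i$ of consecutive indices containing $i$ and a box $B_i$ such that
\begin{itemize}
\item[(1)] $F_j\nearrow B_i$ for all $j\leq\min K_i-3$, and $B_i\nearrow F_j$ for all $j\geq\max K_i+3$;
\item[(2)] $w(K_i)\leq 26\psi(B_i)$.
\end{itemize}
\end{claim}

\begin{proof}
Choose $p^-\searrow F_i\searrow p^+$ by \eqref{eq: padding}. Call a set $Z$ of types {\em crossed} if $p^-\searrow Z$ or $Z\searrow p^+$. Let $b\geq i$ be the largest index such that $F_i\cup\cdots\cup F_b$ is crossed, and let $a\leq i$ be the smallest index such that $F_a\cup\cdots\cup F_i$ is crossed. Set $K_i=\{i\}\cup\{j: a<j<b\}$. Let $B_i=(P',Q')$ be the smallest box containing the locations of $p^-$, $p^+$ and all members of $F_a,\ldots,F_b$.

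Suppose that $b<m$. By the maximality of $b$, the bundle $F_{b+1}$ has a member with $\xi\geq\xi(p^+)$, and it has a member with $\eta\geq\eta(p^-)$. Hence $B_i\nearrow F_j$ for all $j\geq b+2$. Similarly, $F_j\nearrow B_i$ for all $j\leq a-2$. Since $a\geq\min K_i-1$ and $b\leq\max K_i+1$, statement (1) follows.

The paths $P',Q'$ form a linkage of $B_i$, of length $\ell=|P'|+|Q'|$. Two types $p\searrow q$ located in $B_i$ give another linkage, in which one path crosses from $P'$ to $Q'$ on the ear of $p$, and the other crosses from $Q'$ to $P'$ on the ear of $q$. Its length is $\ell+\alpha(p)+\beta(q)$. So for each $p\in F_i$, there are linkages of lengths
\[
\ell+\alpha(p^-)+\beta(p),\qquad \ell+\alpha(p)+\beta(p^+),\qquad \ell+\alpha(p^-)+\beta(p^+),\qquad \ell.
\]
The sum of the first two exceeds the sum of the last two by $2r(p)$, so they are not all equal. As $p$ ranges over $F_i$, one of the first two takes at least $\sqrt{|F_i|}$ values, by \eqref{eq: alpha beta}. Thus $\sqrt{|F_i|}\leq\psi(B_i)+1\leq 2\psi(B_i)$.

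Next consider the crossed set $Z=F_i\cup\cdots\cup F_b$. Exchanging the roles of $P$ and $Q$ if necessary, we may assume that $Z\searrow p^+$. Let $L$ be the path that starts at the first vertex of $Q'$, crosses to $P'$ on the ear of $p^+$, and ends at the last vertex of $P'$. Take any zigzag between $P'$ and $Q'$ formed from members of $Z$. It meets $P'$ only before the end of $p^+$ in $P'$, and it meets $Q'$ only after the end of $p^+$ in $Q'$. By \eqref{eq: disjoint} it is disjoint from $L$, and the two paths form a linkage of $B_i$. Lemma \ref{lemma: zigzag} now gives $w(\{j: i<j<b\})\leq 12\psi(B_i)$. In the same way, $w(\{j: a<j<i\})\leq 12\psi(B_i)$. Adding the three bounds proves (2).
\end{proof}

\begin{claim}\label{claim: increasing}
The chain $F_1,\ldots,F_m$ has weight at most $156\varphi(J)$.
\end{claim}

\begin{proof}
Take a minimal subfamily of $K_1,\ldots,K_m$ that covers $\{1,\ldots,m\}$, and list its members by their smallest elements. Each member contains an index that lies in no other member. So two members that are at least six places apart in the list have at least five indices between them. Taking every sixth member from a suitable start, we get sets $K_{i_1},\ldots,K_{i_h}$, in this order, that carry at least one sixth of the weight of the chain. For $l<h$, the index $j=\max K_{i_l}+3$ is at most $\min K_{i_{l+1}}-3$. Hence $B_{i_l}\nearrow F_j\nearrow B_{i_{l+1}}$ by Claim \ref{claim: one box} (1). By Claim \ref{claim: one box} (2) and \eqref{eq: boxes}, the weight of the chain is at most $6\cdot 26\varphi(J)$.
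\end{proof}

By Lemma \ref{lemma: chains} and Claims \ref{claim: decreasing} and \ref{claim: increasing},
\[
|X|\leq 384\cdot 156\varphi(J)\cdot 12\sigma=718848\,\varphi(J)\sigma.
\]
Together with Claim \ref{claim: outside X}, this proves the lemma.
\end{proof}

\section{Number of cycle lengths}\label{section: lower}

We now count the flexible types according to their spans. The choice of $C$ as a longest cycle ensures that types of very different spans are charged to different cycle lengths.

\begin{proof}[\bf Proof of Theorem \ref{thm: lower}]
Set $s=s(G)$. For $\lambda\in\{1,2,4,\ldots\}$, let $n_\lambda$ be the number of flexible types with span at least $\lambda$ and less than $2\lambda$. Let $s_\lambda$ be the number of cycle lengths $\ell$ of $G$ with $\lambda/2\leq\ell\leq 5\lambda$. Each cycle length is counted for at most four values of $\lambda$, so
\begin{equation}\label{eq: scales}
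\sum_\lambda s_\lambda\leq 4s.
\end{equation}

Fix $\lambda$ and set $b=\lceil\lambda/4\rceil$. Partition the vertices of $C-e_0$, in order, into segments $I_1,I_2,\ldots$ with $b$ vertices each, except that the last one may have fewer. Let $W_j$ be the segment spanned by those of $I_{j-8},\ldots,I_{j+16}$ that exist. The segments $W_j$ with $j$ in one residue class modulo $25$ are disjoint. By Lemma \ref{lemma: basic} (2),
\begin{equation}\label{eq: windows}
\sum_j\varphi(W_j)\leq 25s.
\end{equation}

The span of a type counted by $n_\lambda$ is at least $b$ and less than $8b$. So this type is an $(I_j,I_{j+d})$-type for some $j$ and some $d\in\{1,\ldots,8\}$, and its window is contained in $W_j$. Consider a pair $(j,d)$ that arises in this way, and apply Lemma \ref{lemma: two segments} with $P=I_j$ and $Q=I_{j+d}$. Let $J$ and $\sigma$ be as in that lemma.

We have $J\subseteq W_j$, and $\varphi(W_j)\geq 1$ because the type is flexible. Hence $\varphi(J)+1\leq 2\varphi(W_j)$. The segment joining $P$ to $Q$ has length at least $\lambda-2(b-1)\geq\lambda/2$, while $|J|\leq 2\lambda+2(b-1)\leq 5\lambda/2$. By Lemma \ref{lemma: basic} (3), each length counted by $\sigma$ lies between $\lambda/2$ and $5\lambda$, so $\sigma\leq s_\lambda$. It follows that there are at most $2\cdot 10^6\varphi(W_j)s_\lambda$ distinct $(I_j,I_{j+d})$-types.

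Summing over the pairs $(j,d)$ and using \eqref{eq: windows}, we get $n_\lambda\leq 4\cdot 10^8\,s\,s_\lambda$. By Lemma \ref{lemma: many types} and \eqref{eq: scales},
\[
\frac{kc}{18}\leq\sum_\lambda n_\lambda\leq 16\cdot 10^8 s^2.
\]
Therefore $kc\leq 10^{12}s^2$, which is the required bound.
\end{proof}

\section{Regular graphs with few cycle lengths}\label{section: upper}

Our building block consists of two copies of a tree whose corresponding leaves are joined through small dense graphs. Graphs of this kind were used by Bondy and Entringer \cite{BE80} to keep the circumference small, and they also appear in \cite{Ham26}. We arrange many such blocks in a ring.

\begin{proof}[\bf Proof of Theorem \ref{thm: upper}]
We define graphs $D_0,D_1,\ldots$, each with a left and a right terminal. Let $D_0$ be obtained from $K_{k+1}$ by deleting one edge, and let the ends of this edge be its terminals. For $t\geq 1$, take $k-1$ disjoint copies of $D_{t-1}$. Add a new left terminal adjacent to all their left terminals, and a new right terminal adjacent to all their right terminals. The resulting graph is $D_t$. Its terminals have degree $k-1$, and its other vertices have degree $k$.

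For $t\geq 1$, a path between the terminals of $D_t$ passes through exactly one copy of $D_{t-1}$. By induction, every path between the terminals of $D_t$ has length between $2t+2$ and $2t+k$. A cycle of $D_t$ either lies in a copy of $D_{t-1}$, or is the union of two paths between the terminals. So every cycle of $D_t$ has length at most $4t+2k$.

Set $t=\lceil\sqrt{kc}/2\rceil$ and $m=\lceil\sqrt{c/k}\rceil+1$. Take $m$ disjoint copies of $D_t$ in cyclic order, and join the right terminal of each copy to the left terminal of the next by an edge. The graph $G$ obtained is $2$-connected and $k$-regular. If $k=3$, then by induction $D_t$ has a plane drawing with both terminals on the outer face, so $G$ is planar.

A cycle of $G$ that does not lie in one copy of $D_t$ passes through every copy. Its length is between $m(2t+3)$ and $m(2t+k+1)$. In particular, the circumference of $G$ is at least $2mt\geq c$. Since $3\leq k\leq\sqrt{kc}$, we conclude that
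\[
s(G)\leq(4t+2k)+m(k-2)+1\leq 4t+2k+mk\leq 3\sqrt{kc}+4k+4\leq 9\sqrt{kc}.\qedhere
\]
\end{proof}

\end{spacing}
\end{document}
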